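\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}

\title{Strongly Regular Graphs with Generalized Denniston Parameters:
A Short Proof without Gauss Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Davis, Huczynska, Johnson, and Polhill constructed strongly regular
Cayley graphs on elementary abelian groups with generalized Denniston and
dual generalized Denniston parameters. Their proof uses cyclotomy, Gauss
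sums, and the Davenport--Hasse theorem. We give a short, self-contained
proof for the same graphs and the full range of parameters. It consists of
one double count, based on the fact that a polynomial of degree $n$ has $n$
roots, and one change of variable in an additive character sum. The
resulting formula gives both families and the duality between them.
\end{abstract}

\section{Introduction}

\subsection{Strongly Regular Graphs and Partial Difference Sets}

A simple graph on $v$ vertices is a $(v,k,\la,\mu)$ \emph{strongly regular
graph} (SRG) if its adjacency matrix $A$ satisfies
\[
A^2=kI+\la A+\mu(J-I-A),
\]
where $J$ is the all-one matrix. Many examples are Cayley graphs.

\begin{definition}
Let $G$ be a finite abelian group, and let $D\subseteq G\setminus\{0\}$
satisfy $D=-D$. The \emph{Cayley graph} $\Cay(G,D)$ has vertex set $G$, with
$g$ joined to $h$ when $h-g\in D$. We call $D$ a $(v,k,\la,\mu)$
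\emph{partial difference set} (PDS) if this graph is a $(v,k,\la,\mu)$-SRG.
\end{definition}

Equivalently, $|G|=v$, $|D|=k$, and a nonzero $g\in G$ is a difference of
two elements of $D$ in $\la$ ways if $g\in D$ and in $\mu$ ways otherwise.
See \cite{Ma} for background, and \cite{CK} for the correspondence with
projective sets and two-weight codes.

\subsection{Denniston Parameters and Their Extensions}

Denniston's maximal arcs \cite{Denniston} yield PDSs in $\Z_2^{3m}$.
Although Desarguesian planes of odd order have no nontrivial maximal arcs
\cite{BBM}, PDSs with the analogous parameters exist in every
characteristic. Bierbrauer and Edel \cite{BE} obtained them in the form of
two-weight codes. Davis, Huczynska, Johnson, and Polhill \cite{DHJP} and De
Winter \cite{DeWinter} independently gave constructions for some of the
parameters, and Bao, Xiang, and Zhao \cite{BXZ} covered all of them by means
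of elliptic quadrics and cyclotomy. These results belong to the case
$\ell=1$ of Theorem~\ref{thm-main} below. The case $r=1$ is due to Ott
\cite{Ott}, and the case $m=2$, $r=1$ to Momihara \cite{Momihara}.

The general theorem was proved by Li, Davis, Huczynska, Johnson, and Polhill
\cite{LDHJP}, using ideas of Momihara and Xiang \cite{MX}. Theirs is the
only proof for general $\ell$ and $r$ that we know of. A few instances have
since been carried over to nonelementary abelian $2$-groups \cite{SSBMRR}.

\subsection{The Generalized Denniston and Dual Generalized Denniston Families}

Throughout, $q=p^s$ is a prime power, $m$ and $\ell$ are positive integers,
and $Q=q^m$. For $0\le r\le m$, put
\[
\al_r=\frac{(q^r-1)(Q^{\ell}-1)}{Q-1},\qquad
\be_r=\frac{(q^r-1)(Q^{\ell+1}-1)}{Q-1}.
\]
We prove the two main theorems of \cite{LDHJP}.

\begin{theorem}\label{thm-main}
For every $0\le r\le m$, the group $\Z_p^{sm(2\ell+1)}$ contains a
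$(v,k_r,\la_r,\mu_r)$-PDS, and hence carries a strongly regular Cayley graph
with these parameters, where
\begin{align*}
v&=Q^{2\ell+1}, & k_r&=(Q^\ell-1)(\be_r+1),\\
\la_r&=\be_r(\al_r-1)+Q^\ell-2, & \mu_r&=\al_r(\be_r+1).
\end{align*}
\end{theorem}

\begin{theorem}\label{thm-dual}
For every $0\le r\le m$, the group $\Z_p^{sm(2\ell+1)}$ contains a
$(v,k_r^+,\la_r^+,\mu_r^+)$-PDS, and hence carries a strongly regular Cayley
graph with these parameters, where $v=Q^{2\ell+1}$ and
\begin{align*}
k_r^+&=\frac{(Q-q^{m-r})(Q^\ell-1)(Q^{\ell+1}-1)}{Q-1}+Q^{\ell+1}-1,\\
\mu_r^+&=\frac{(Q-q^{m-r})(Q^{\ell+1}-1)
          (Q^{\ell+1}-q^{m-r}Q^\ell+q^{m-r}-1)}{(Q-1)^2},\\
\la_r^+&=\mu_r^++\frac{q^{m-r}(Q^{\ell+1}+Q^\ell-2)-2Q^{\ell+1}+2}{Q-1}.
\end{align*}
\end{theorem}

\begin{remark}
The construction and the theorems are those of \cite{LDHJP}; our
contribution is the proof. The argument in \cite{LDHJP} expands character
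sums of cyclotomic classes into Gauss sums over two extension fields. It
aligns the primitive elements and multiplicative characters of these fields,
applies the Davenport--Hasse theorem to each, multiplies the two expansions,
and converts the result back into an additive character sum. We work with
additive characters throughout. In place of the Davenport--Hasse theorem we
prove a single step of it, in additive form, by a double count adapted from
Weil \cite{Weil}. The PDS property then follows from one substitution.
\end{remark}

Section~\ref{sec-prelim} fixes notation and contains the double count.
Section~\ref{sec-statement} describes the sets, and Section~\ref{sec-proof}
computes their character sums. We close with some remarks in
Section~\ref{sec-conclusion}.

\section{Preliminaries}\label{sec-prelim}

We write $[\mathcal P]$ for $1$ if the statement $\mathcal P$ is true and
for $0$ if it is false.

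\subsection{Characters and Character Sums}

For a character $\chi$ of a finite abelian group $G$ and $D\subseteq G$, let
$\chi(D)=\sum_{d\in D}\chi(d)$. The following criterion is standard
\cite{Ma}.

\begin{lemma}\label{lem-criterion}
Let $D$ be a $k$-subset of $G\setminus\{0\}$, and let $\theta_1,\theta_2$ be
real numbers such that $\chi(D)\in\{\theta_1,\theta_2\}$ for every
nonprincipal character $\chi$. Then $D$ is a $(|G|,k,\la,\mu)$-PDS with
\[
\mu=k+\theta_1\theta_2,\qquad \la=\mu+\theta_1+\theta_2.
\]
\end{lemma}

\begin{proof}
The characters form an orthogonal eigenbasis of the matrix $A$ with entries
$A_{g,h}=[h-g\in D]$. The eigenvalues $\chi(D)$ are real, so $A$ is
symmetric and $D=-D$. The matrix $(A-\theta_1I)(A-\theta_2I)$ annihilates
every nonprincipal character and has the all-one vector as an eigenvector,
so it is a multiple of $J$. Its diagonal entries equal $k+\theta_1\theta_2$,
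and its off-diagonal entries then give $\la$ and $\mu$.
\end{proof}

\subsection{Traces, Norms, and Additive Characters}

Let $K=\F_Q$, and let $K_n=\F_{Q^n}$ inside a fixed algebraic closure
$\overline K$. Write $\Tr_n$ and $N_n$ for the trace and norm from $K_n$ to
$K$. Let $\psi$ be the canonical additive character of $K$, and put
$\psi_n=\psi\circ\Tr_n$. We use three textbook facts \cite{LN}.
\begin{itemize}
\item[(F1)] The norm $N_n$ is multiplicative, vanishes only at $0$, and takes
each value in $K^*$ exactly $(Q^n-1)/(Q-1)$ times.
\item[(F2)] The additive characters of $K_n$ are the maps
$x\mapsto\psi_n(ax)$ with $a\in K_n$, and
$\sum_{x\in K_n^*}\psi_n(ax)=Q^n[a=0]-1$.
\item[(F3)] If $R$ is an additive subgroup of $K$, then
$R^\perp=\{c\in K \mid \psi(ct)=1\text{ for all }t\in R\}$ is an additive
subgroup of order $Q/|R|$, and $\sum_{t\in R}\psi(ct)=|R|\,[c\in R^\perp]$.
\end{itemize}

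\subsection{A Lifting Identity}

The next lemma replaces the field $K_n$ by $K_{n-1}\times K$ at the cost of
a sign.

\begin{lemma}\label{lem-lift}
For every $n\ge2$ and every subset $S\subseteq K$,
\[
\sum_{y\in K_n}\psi_n(y)\,[N_n(y)\in S]
=-\sum_{u\in K_{n-1}}\psi_{n-1}(u)\sum_{z\in K}\psi(z)\,[zN_{n-1}(u)\in S].
\]
\end{lemma}

\begin{proof}
For $d\ge1$ and $x\in K_d$, let
\[
P_{d,x}=\prod_{i=0}^{d-1}\bigl(X+x^{Q^i}\bigr)
       =X^d+\Tr_d(x)X^{d-1}+\dots+N_d(x)\in K[X].
\]
Every monic $f\in K[X]$ of degree $n$ is divisible by $P_{d,x}$ for exactly
$n$ pairs $(d,x)$. Indeed, let $x\in\overline K$ have degree $\delta$ over
$K$. Then $x\in K_d$ precisely when $d=j\delta$ for some $j\ge1$, and in that
case $P_{d,x}$ is the $j$-th power of the minimal polynomial of $-x$. The
minimal polynomial has simple roots, so the number of $d$ with
$P_{d,x}\mid f$ is the multiplicity of $-x$ as a root of $f$. These
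multiplicities add up to $n$.

Give $f=X^n+f_{n-1}X^{n-1}+\dots+f_0$ the weight $\psi(f_{n-1})[f_0\in S]$.
For monic $P\in K[X]$, let $W(P)$ be the total weight of the monic multiples
of $P$ of degree $n$. By the previous paragraph,
\begin{equation}\label{eqn-count}
nW(1)=\sum_{d=1}^{n}\ \sum_{x\in K_d}W(P_{d,x}).
\end{equation}
Suppose that $P$ has degree $d\le n-2$, and choose $c\in K$ with
$\psi(c)\ne1$. The map $f\mapsto f+cX^{n-1-d}P$ permutes these multiples,
fixes $f_0$, and adds $c$ to $f_{n-1}$. Hence $W(P)=\psi(c)W(P)$, and so
$W(P)=0$. In particular $W(1)=0$.

Thus only the terms with $d=n$ and $d=n-1$ survive in \eqref{eqn-count}. The
former are the weights of the polynomials $P_{n,y}$, and they sum to the
left side of the lemma. The latter are made up of the weights of the
polynomials $(X+z)P_{n-1,u}$, for which $f_{n-1}=z+\Tr_{n-1}(u)$ and
$f_0=zN_{n-1}(u)$. They sum to the negative of the right side.
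\end{proof}

\begin{remark}
We claim no novelty for Lemma~\ref{lem-lift}. With a multiplicative
character in place of the indicator function of $S$, it is the inductive
step of the Davenport--Hasse lifting relation \cite{DH}, of which Schmid
\cite{Schmid} gave an early elementary proof. The weights and their
cancellation come from Weil's proof \cite{Weil} (see also
\cite[Chapter 5]{LN}), and \eqref{eqn-count} is one coefficient of the
logarithmic derivative of the Euler product used there. Iterating the lemma
gives a known formula for multiple Kloosterman sums; see
\cite[Section 7]{Moisio}.
\end{remark}

\section{Statement of the Main Result}\label{sec-statement}

Let $G=(K_\ell\times K_{\ell+1},+)\cong\Z_p^{sm(2\ell+1)}$. For an additive
subgroup $R$ of $K$, define
\[
D_R=\Bigl\{(x,y)\in G \Bigm| x\ne0,\ \frac{N_{\ell+1}(y)}{N_\ell(x)}\in R\Bigr\},
\qquad
D_R^+=G\setminus\bigl(D_{R^\perp}\cup\{0\}\bigr).
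\]
Note that $K_\ell^*\times\{0\}\subseteq D_R$, because $0\in R$. The field
$K$ has an additive subgroup of order $q^r$ for every $0\le r\le m$, so the
next two theorems imply Theorems~\ref{thm-main} and~\ref{thm-dual}.

\begin{theorem}\label{thm-main2}
If $|R|=q^r$, then $D_R$ is a $(v,k_r,\la_r,\mu_r)$-PDS in $G$, and
$K_\ell\times\{0\}$ is a maximum clique of $\Cay(G,D_R)$.
\end{theorem}

\begin{theorem}\label{thm-dual2}
If $|R|=q^r$, then $D_R^+$ is a $(v,k_r^+,\la_r^+,\mu_r^+)$-PDS in $G$. It is
the dual of $D_R$, in the sense that it indexes the nonprincipal characters
taking the larger of the two values on $D_R$. Moreover,
$\{0\}\times K_{\ell+1}$ is a maximum clique of $\Cay(G,D_R^+)$.
\end{theorem}

\begin{remark}
Suppose that $R$ is an $\F_q$-subspace of $K$. Then so is $R^\perp$.
\begin{itemize}
\item[(1)] The sets $D_R$ and $D_R^+$ are the sets $D_{r,T}$ and $D_{r,T}^+$
of \cite[Section 3]{LDHJP}, where they are given both by norms and by
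cyclotomic classes. To pass between the descriptions, index the classes of
order $(Q-1)/(q-1)$ in $K_\ell$ and $K_{\ell+1}$ by primitive elements with
a common norm $\gamma$. If $x$ is in class $i$ and $y$ is in class $j$, then
$N_{\ell+1}(y)/N_\ell(x)\in\gamma^{j-i}\F_q^*$. Hence $(x,y)\in D_R$ if and
only if $\gamma^{j-i}\in R$.
\item[(2)] Multiplying $(x,y)$ by $c\in K^*$ multiplies
$N_{\ell+1}(y)/N_\ell(x)$ by $c$. Both sets are therefore invariant under
$\F_q^*$, and the associated projective sets and two-weight codes over
$\F_q$ follow from \cite{CK} as they do in \cite{LDHJP}.
\end{itemize}
\end{remark}

\section{Proof of the Main Result}\label{sec-proof}

Fix $R$ with $|R|=q^r$. By (F2), the characters of $G$ are
\[
\chi_{a,b}(x,y)=\psi_\ell(ax)\,\psi_{\ell+1}(by),\qquad (a,b)\in G.
\]
Put
\[
\theta_1=Q^\ell-1-\al_r=\frac{(Q-q^r)(Q^\ell-1)}{Q-1},\qquad
\theta_2=-1-\be_r=\theta_1-q^rQ^\ell .
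\]

\begin{proposition}\label{prop-char}
We have $|D_R|=k_r$. For every $(a,b)\ne(0,0)$,
\[
\chi_{a,b}(D_R)=
\begin{cases}
\theta_2 & \text{if }(a,b)\in D_{R^\perp},\\
\theta_1 & \text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
By (F1), each $x\ne0$ is the first coordinate of exactly $\be_r+1$ elements
of $D_R$. Hence $|D_R|=(Q^\ell-1)(\be_r+1)=k_r$.

\medskip\noindent\textbf{Case 1}: $b=0$.
Here $a\ne0$, so $(a,b)\in D_{R^\perp}$, and
\[
\chi_{a,0}(D_R)=(\be_r+1)\sum_{x\in K_\ell^*}\psi_\ell(ax)=\theta_2 .
\]

\noindent\textbf{Case 2}: $b\ne0$.
Let $C=\{w\in K_\ell \mid (w,b)\in D_{R^\perp}\}$. By (F1) and (F3),
\[
|C|=(q^{m-r}-1)\frac{Q^\ell-1}{Q-1}=\frac{\theta_1}{q^r}.
\]
Fix $x\in K_\ell^*$. Then $(x,y)\in D_R$ if and only if $N_{\ell+1}(by)$ lies
in $S=N_\ell(x)N_{\ell+1}(b)R$. Apply Lemma~\ref{lem-lift} with $n=\ell+1$
and this $S$, and substitute $u=-xw$. The factor $N_\ell(x)$ cancels, and the
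sign $N_\ell(-1)$ is absorbed by $R=-R$. We obtain
\[
\sum_{y:\,(x,y)\in D_R}\psi_{\ell+1}(by)
=-\sum_{w\in K_\ell}\psi_\ell(-xw)
  \sum_{z\in K}\psi(z)\,[zN_\ell(w)\in N_{\ell+1}(b)R].
\]
If $w=0$, the inner sum on the right is $\sum_{z\in K}\psi(z)=0$. If
$w\ne0$, it is the sum of $\psi$ over $\frac{N_{\ell+1}(b)}{N_\ell(w)}R$,
which is $q^r[w\in C]$ by (F3). Since $0\notin C$, this gives
\begin{equation}\label{eqn-fibre}
\sum_{y:\,(x,y)\in D_R}\psi_{\ell+1}(by)=-q^r\sum_{w\in C}\psi_\ell(-xw).
\end{equation}
Multiply by $\psi_\ell(ax)$ and sum over $x\in K_\ell^*$. By (F2),
\[
\chi_{a,b}(D_R)=-q^r\sum_{w\in C}\bigl(Q^\ell[w=a]-1\bigr)
=\theta_1-q^rQ^\ell\,[a\in C]. \qedhere
\]
\end{proof}

It remains to read off the parameters.

\begin{proof}[Proof of Theorem~\ref{thm-main2}]
By Proposition~\ref{prop-char} and Lemma~\ref{lem-criterion}, $D_R$ is a PDS
of size $k_r$ with
\begin{align*}
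\mu&=(Q^\ell-1)(\be_r+1)-(Q^\ell-1-\al_r)(\be_r+1)=\al_r(\be_r+1)=\mu_r,\\
\la&=\mu_r+Q^\ell-2-\al_r-\be_r=\be_r(\al_r-1)+Q^\ell-2=\la_r.
\end{align*}
The subgroup $K_\ell\times\{0\}$ is a clique. No clique is larger, since
adjacent vertices have different first coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dual2}]
Proposition~\ref{prop-char} shows that $D_R^+$ consists of the nonzero
$(a,b)$ with $\chi_{a,b}(D_R)=\theta_1$, so it is the dual of $D_R$.

Write $\al=\al_{m-r}$ and $\be=\be_{m-r}$, and apply the proposition to
$R^\perp$. For nonprincipal $\chi$, the sum
$\chi(D_R^+)=-1-\chi(D_{R^\perp})$ equals $\al-Q^\ell$ or $\be$. Since
$(Q^\ell-1)\be=(Q^{\ell+1}-1)\al$, we also have
\[
|D_R^+|=Q^{2\ell+1}-1-(Q^\ell-1)(\be+1)=(Q^\ell-\al)(Q^{\ell+1}-1).
\]
By Lemma~\ref{lem-criterion}, $D_R^+$ is a PDS with
\[
\mu=(Q^\ell-\al)(Q^{\ell+1}-1-\be),\qquad \la=\mu+\al+\be-Q^\ell .
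\]
Substituting the values of $\al$ and $\be$ gives $k_r^+$, $\mu_r^+$, and
$\la_r^+$. The subgroup $\{0\}\times K_{\ell+1}$ is a clique. No clique is
larger, since $K_\ell^*\times\{0\}\subseteq D_{R^\perp}$ forces adjacent
vertices to have different second coordinates.
\end{proof}

\section{Concluding Remarks}\label{sec-conclusion}

The proof shows what each feature of the construction is for. The degrees
$\ell$ and $\ell+1$ are consecutive so that Lemma~\ref{lem-lift} produces a
second copy of $K_\ell$ and a single scalar $z$. The set $R$ is defined by a
quotient of norms so that the substitution $u=-xw$ removes $x$ from the
condition on $z$. (The same substitution is familiar from the computation of
the absolute value of a Gauss sum.) Finally, $R$ is a subgroup so that the
sum over $z$ is either $0$ or $|R|$.

Li, Davis, Huczynska, Johnson, and Polhill \cite{LDHJP} ask for PDSs with
these parameters in groups that are not elementary abelian. Our proof
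suggests a more specific question.

\medskip\noindent\textbf{Problem}: Apart from counting the rows and columns
of $D_R$ and $D_{R^\perp}$, Proposition~\ref{prop-char} depends only on the
identity \eqref{eqn-fibre}. Is there an analogue of this identity over Galois
rings?

\end{document}
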